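# On relations between symmetries of the Darboux–Egoroff system and the classification of its recursion operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igonin and Marvan constructed a recursion operator $\hat{\mathfrak R}$ and a family of local and nonlocal symmetries for the Darboux–Egoroff system in $n\ge3$ independent variables. We prove that this operator accounts for all differential dependence between symmetries. A finite set of symmetry shadows in an arbitrary analytic covering satisfies a nontrivial differential relation, linear or not, if and only if it satisfies a linear relation with coefficients polynomial in $\hat{\mathfrak R}$, modulo the local flows and the iterates of the scaling symmetry.

As a consequence, we find all shadows in all finite-dimensional coverings, and we show that every recursion operator is a rational function of $\hat{\mathfrak R}$ modulo degenerate operators. We also determine all local symmetries and the full Lie algebra of nonlocal symmetries in the wave function covering.

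*Keywords:* Darboux–Egoroff system; recursion operators; nonlocal symmetries; coverings; formal dressing

*MSC:* 37K10, 37K30, 37K35

## 1. Introduction

Once a recursion operator and some symmetries of an integrable PDE have been found, one would like to know whether anything has been missed. For local symmetries, this means solving the linearized equation on a jet space. For nonlocal symmetries and recursion operators there is a further difficulty: the covering [11] in which they live is itself unknown.

We solve this problem for the Darboux–Egoroff (DE) system
$$D_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad \sum_{k=1}^nD_k\beta_{ij}=0.\tag{1}$$
Here $\beta$ is a symmetric $n\times n$ matrix with zero diagonal, $n\ge3$, and $D_k$ is the total derivative in $x_k$. The system describes flat Egoroff metrics and underlies the theory of semisimple Frobenius manifolds [6]. A *shadow* is a symmetric matrix $B$ with zero diagonal, possibly depending on pseudopotentials, such that
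$$D_kB_{ij}=\beta_{ik}B_{kj}+B_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad\sum_kD_kB_{ij}=0.\tag{2}$$

Treating recursion operators as Bäcklund autotransformations of (2), as in [7, 13], Igonin and Marvan [9] constructed a direct operator $\hat{\mathfrak R}$ and an inverse operator $\mathfrak R$. They obtained local symmetries of orders 3 and 5, leaving locality in higher orders unproved. They also recovered the twisted loop algebra symmetries of [3, 12]. They pointed out that the known relation of (1) to multi-KP hierarchies does not describe all of its symmetries, particularly the nonlocal ones.

Other symmetries are known from loop group factorization. Commuting flows of all odd orders appear in the work of Terng [16], Terng and Wang [17], and Aratyn and van de Leur [2]. The last paper also constructs Virasoro flows of Orlov–Schulman type [15]. These are existence results, and we know of no completeness theorem for (1).

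Our results consist of three parts.

1. **All relations between shadows** (Theorem 1). Shadows $B^1,\dots,B^m$ in any covering are differentially dependent if and only if
$$\sum_aq_a(\hat{\mathfrak R})B^a=q(\hat{\mathfrak R})B^*+\sum_{l,s}c_{ls}K_{l,s}$$
for polynomials $q_a,q$, where the $q_a$ are not all zero. Here $B^*$ is the scaling symmetry and the $K_{l,s}$ are the local flows. The case $m=1$ gives a residue formula for every shadow in every finite-dimensional covering.

2. **All recursion operators** (Theorem 2). Modulo degenerate operators, the recursion operators form the field $\mathbb C(\hat{\mathfrak R})$. No bound is imposed on their order or on the number of pseudopotentials.

3. **The full symmetry algebras** (Theorem 3). The local symmetries are spanned by $B^*$ and the symmetries generated from zero by $\hat{\mathfrak R}$. In the wave function covering of [9], the full algebra consists of the local flows, the twisted loop algebra, and half of a Witt algebra.

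**Remark 1.** Theorem 1 is analogous to the Kolchin–Ostrowski theorem [10], which reduces algebraic relations between integrals to linear ones. Its proof uses several established tools: formal dressing [5], squared eigenfunctions [1], splitting of a linearized system by pseudodifferential operators [14], and the formal delta function. We lift formal squared eigenfunction symmetries to the unknown covering and recover a rational Lax matrix from their commutators.

**Remark 2.** We work with complex analytic functions, which includes the real analytic case by complexification. Coverings that are merely smooth are not considered.

## 2. Conventions and notation

Let $E$ be the unit matrix and $E_{ij}$ the matrix units. Set
$$e_k=E_{kk}-\tfrac1nE,\quad \mathbf x=\sum_kx_ke_k,\quad A^k=\lambda e_k+[\beta,e_k],\quad\nabla_kZ=D_kZ-[A^k,Z].$$
Thus $A^k$ is the traceless part of the zero-curvature representation used in [9]. The operators $\nabla_k$ commute, and (2) is equivalent to $\nabla_l[B,e_k]=\nabla_k[B,e_l]$. For any matrices $u,Z$ we have
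$$[\lambda e_l+[u,e_l],Z]_{bc}=u_{bl}Z_{lc}+Z_{bl}u_{lc}\qquad(l\ne b,c).\tag{3}$$

The diagonal and off-diagonal parts of $Z$ are $\operatorname{dg}Z$ and $\operatorname{nd}Z$. Put $\operatorname{sym}Z=\operatorname{nd}(Z+Z^\top)$ and $\Sigma_{ij}=E_{ij}+E_{ji}$. For a Laurent series $Z(\lambda)$, we write $Z_+$ and $Z_-$ for its parts of nonnegative and negative degree, $\operatorname{res}Z$ for the coefficient of $\lambda^{-1}$, and $Z'$ for its derivative. Rational functions are expanded at infinity unless stated otherwise. We call $Z$ *twisted* if $\operatorname{tr}Z=0$ and $Z(-\lambda)^\top=-Z(\lambda)$.

Fix distinct numbers $v_1,\dots,v_n$, and put $\partial=\sum v_kD_k$ and $v=\sum v_ke_k$. System (1) is compatible, with free Cauchy data along this direction [16, 17]. So $x_k$ and $\partial^r\beta_{ij}$ ($i<j$, $r\ge0$) are coordinates on its infinite prolongation.

A *covering* adds at most countably many coordinates and extends the $D_k$ to commuting vector fields. We denote by $\mathcal K$ the field of meromorphic germs at a point of the covering, each depending on finitely many coordinates. A *first integral* is a function killed by all $D_k$. The differential at fixed $x$ is denoted by $d$. It commutes with the $D_k$.

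Shadows $B^1,\dots,B^m$ are *dependent* if the forms
$$d\partial^r\beta_{ij},\qquad d\partial^rB^a_{ij}\qquad(i<j,\ r\ge0,\ 1\le a\le m)\tag{4}$$
are linearly dependent over $\mathcal K$. Near a generic point, this means that $x$ and these jets satisfy a nontrivial analytic relation. In a finite-dimensional covering, every single shadow is dependent.

For a differential field $L$, the ring $L[\partial]$ is a principal ideal domain. The skew field $L((\partial^{-1}))$ of pseudodifferential operators contains its skew field of fractions [4], and is therefore flat over $L[\partial]$.

## 3. Preliminaries on dressing and the direct recursion operator

We begin with the standard formal dressing [5].

**Proposition 1.** *Let $\beta$ solve (1) in a commutative differential $\mathbb C$-algebra. There are twisted series $S,\rho_k=O(\lambda^{-1})$, with $S$ off-diagonal and $\rho_k$ diagonal, such that $M^\circ=\exp S$ satisfies*
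$$D_kM^\circ=A^kM^\circ-M^\circ(\lambda e_k+\rho_k).$$
*Their coefficients are differential polynomials in $\beta$. Moreover, $\operatorname{res}S=\beta$, $\operatorname{res}\rho_k=\operatorname{dg}([\beta,e_k]\beta)$, and $D_k\rho_l=D_l\rho_k$.*

*Proof.* First consider the equation in the direction $\partial$, with a diagonal unknown $\rho$. Its coefficient of $\lambda^{-r}$ determines the coefficient of $\lambda^{-r-1}$ in $[v,S]$ and that of $\lambda^{-r}$ in $\rho$ from the preceding ones. So the solution exists and is unique. Uniqueness and $\det M^\circ=1$ show that it is twisted.

The series $Z=(M^\circ)^{-1}(A^kM^\circ-D_kM^\circ)=\lambda e_k+O(\lambda^{-1})$ satisfies $\partial Z-D_k\rho=[\lambda v+\rho,Z]$. The leading coefficient of $\operatorname{nd}Z$ would commute with $v$, so $Z$ is diagonal. The remaining statements follow from the first two coefficients and the zero-curvature condition. ∎

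Adjoin as new indeterminates the independent entries of a twisted diagonal series $t=O(\lambda^{-1})$, with $D_kt=\rho_k$. We call them the *potentials*. Put
$$M=M^\circ\exp t,\qquad N=M'M^{-1}+M\mathbf xM^{-1}.$$
Then $M(-\lambda)^\top=M(\lambda)^{-1}$, the series $\lambda N$ is twisted, and
$$D_kM=A^kM-\lambda Me_k,\qquad\nabla_kN=e_k.\tag{5}$$
We have $\nabla_k(MZM^{-1})=M(D_kZ-\lambda[e_k,Z])M^{-1}$. Looking at the leading off-diagonal coefficient gives, for Laurent series in $\lambda^{-1}$,
$$\nabla_kZ=0\ \ \forall k\iff Z=MhM^{-1},\quad h\text{ diagonal},\quad D_kh=0.\tag{6}$$

A *series of a shadow* $B$ is a twisted series $W=\sum_{r\ge1}W_r\lambda^{-r}$ with $\nabla_kW=[B,e_k]$. One exists after adjoining potentials, since the dressing matrix of $\beta+\epsilon B$, where $\epsilon^2=0$, has the form $(E+\epsilon W)M$.

If $Z$ is twisted and all $\nabla_kZ$ are polynomial in $\lambda$, comparison of degrees gives
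$$\nabla_kZ_-=[\operatorname{res}Z,e_k].\tag{7}$$
Thus $Z_-$ is a series of the shadow $\operatorname{nd}\operatorname{res}Z$.

For a series of $B$ we have $\operatorname{nd}W_1=B$ and
$$D_kW_1=[e_k,W_2]+[[\beta,e_k],W_1],\qquad D_kW_2=[e_k,W_3]+[[\beta,e_k],W_2].$$
These are the equations defining $\hat{\mathfrak R}$ in [9, Section 5]. In the notation used there, $W_1=\mathbf S$, $W_2=-\lambda\mathbf R$, and $\operatorname{nd}W_3=\lambda^2\mathbf B-2\lambda\tilde{\mathbf B}$. So $\hat{\mathfrak R}B=\operatorname{nd}W_3$, in the normalization of [9, Proposition 4]. By (7),
$$\hat{\mathfrak R}^sB=\operatorname{nd}\operatorname{res}\lambda^{2s}W.$$
The integration constants correspond to the freedom (6) in $W$.

Let $B^*=\beta+\sum x_lD_l\beta$. We have $(\lambda Me_lM^{-1})_+=A^l$, $(\lambda N)_+=\sum x_lA^l$, and $\nabla_kA^l=[D_l\beta,e_k]$. Hence we can choose the integration constants so that
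$$K_{l,s}:=\hat{\mathfrak R}^s(D_l\beta)=-\operatorname{nd}\operatorname{res}\lambda^{2s+1}Me_lM^{-1},\qquad\hat{\mathfrak R}^sB^*=-\operatorname{nd}\operatorname{res}\lambda^{2s+1}N.\tag{8}$$
The series $Me_lM^{-1}$ does not involve $t$, so every $K_{l,s}$ is local. By (6), the symmetries generated from zero by $\hat{\mathfrak R}$ are the linear combinations of the $K_{l,s}$. This identifies them with the known flows of [2, 16, 17] and proves their locality in all orders.

## 4. Relations between symmetry shadows

**Theorem 1.** *For shadows $B^1,\dots,B^m$ in any covering of (1), the following conditions are equivalent.*

*(a) The shadows are dependent.*

*(b) There is a twisted polynomial $V(\lambda)$ over $\mathcal K$ such that*
$$\nabla_kV=\sum_ap_a(\lambda)[B^a,e_k]+\nu(\lambda)e_k,\qquad k=1,\dots,n.\tag{9}$$
*Here the $p_a$ are even polynomials, not all zero, $\nu$ is an odd polynomial, and their coefficients are first integrals.*

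*(c) After adjoining potentials, there is a finite relation*
$$\sum_aq_a(\hat{\mathfrak R})B^a=q(\hat{\mathfrak R})B^*+\sum_{l,s}c_{ls}K_{l,s}.$$
*Here the polynomials $q_a$ are not all zero, and all coefficients are first integrals of the extended covering.*

*Proof.* The main implication (a)⇒(b) is proved in Section 5. We prove the others here.

*(b)⇒(c).* Let $W^a$ be a series of $B^a$. By (5) and (6), $V=\sum p_aW^a+\nu N+MhM^{-1}$. Apply $\operatorname{nd}\operatorname{res}$ and use (8).

*(b)⇒(a).* Take one-forms modulo the $d\partial^r\beta_{ij}$, and tensor over $\mathcal K[\partial]$ with $\mathcal K((\partial^{-1}))$. The differentials of first integrals then vanish. Write $V=\sum V_r\lambda^r$ and $\sum p_aB^a=\sum\tilde B_r\lambda^r$. Equation (9) gives
$$dV_r=T(dV_{r-1}-d\tilde B_r),\qquad T=(\partial-\operatorname{ad}[\beta,v])^{-1}\operatorname{ad}v.$$
For large $s$ we have $V_s=0$, so $\sum_rT^{s-r+1}d\tilde B_r=0$. The term of highest order comes from $r=\max\deg p_a$. Since $\operatorname{ad}v$ is invertible on off-diagonal matrices, this is a nontrivial relation between the $dB^a_{ij}$. Flatness gives (a).

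*(c)⇒(a).* The series
$$Z=\sum q_a(\lambda^2)W^a+\lambda q(\lambda^2)N+\sum c_{ls}\lambda^{2s+1}Me_lM^{-1}$$
has $\operatorname{nd}\operatorname{res}Z=0$. By (7), $Z_+$ satisfies (9) in the extended covering. So the shadows are dependent there, and hence in the original covering. ∎

The case $m=1$ can be made explicit.

**Proposition 2.** *Every dependent shadow, in particular every shadow in a finite-dimensional covering, has the form*
$$B=\sum c_{ls}K_{l,s}+q(\hat{\mathfrak R})B^*+\sum_\mu\operatorname{nd}\operatorname{Res}_{\lambda=\mu}\big(\Psi_\mu\eta_\mu\Psi_\mu^{-1}+\nu\Psi_\mu'\Psi_\mu^{-1}\big)$$
*in a differential extension of $\mathcal K$. Here the sums are finite, $\nu$ is an odd rational function, $\eta_\mu$ is a matrix polynomial in $(\lambda-\mu)^{-1}$, and $\Psi_\mu$ is an invertible power series in $\lambda-\mu$ with $D_k\Psi_\mu=A^k\Psi_\mu$. The points $\mu$, the $c_{ls}$, and the coefficients of $q,\nu,\eta_\mu$ are killed by all $D_k$.*

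*Proof.* Dividing (9) by $p_1$ gives rational $V,\nu$ with
$$\nabla_kV=[B,e_k]+\nu e_k.\tag{10}$$
Adjoin the potentials, the roots $\mu$ of $p_1$, and the series $\Psi_\mu$. We have
$$D_k\big(\Psi_\mu^{-1}V\Psi_\mu-\nu\Psi_\mu^{-1}\Psi_\mu'\big)=\Psi_\mu^{-1}[B,e_k]\Psi_\mu,$$
which is regular at $\mu$. So the expression in parentheses has a principal part $\eta_\mu$ killed by the $D_k$. At infinity, $V=W+\nu N+MhM^{-1}$. The identity $\operatorname{res}V=\sum_\mu\operatorname{Res}_\mu V$ and (8) give the formula. ∎

## 5. Reconstruction of the Lax matrix

In this section we prove (a)⇒(b). Passing to the shortest dependent initial segment, we may assume that $B^1,\dots,B^{m-1}$ are independent.

### 5.1. The setting

Let $L_0\subset\mathcal K$ consist of the functions whose differentials lie in the span of the forms (4). It is a differential subfield containing the $x_k$. Choose a basis $\{dy\}$ of this span from among the forms (4). For $f\in L_0$, write $df=\sum f_y\,dy$. Cartan's lemma, applied to $\sum df_y\wedge dy=0$, shows that $f_y\in L_0$ and that the derivations $\partial/\partial y\colon f\mapsto f_y$ commute.

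Put $B^0=\beta$ and $\epsilon_0=1$, and let $\epsilon_a\epsilon_b=0$ for $a,b\ge1$. Then $\boldsymbol\beta=\sum_{a=0}^m\epsilon_aB^a$ solves (1). Objects built from $\boldsymbol\beta$ are written in bold. Adjoin its potentials $\mathbf t$ to $L_0$, obtaining a field $L$ with subfield of first integrals $\mathcal C$. We have
$$\mathbf M=\Big(E+\sum_{a\ge1}\epsilon_aW^a\Big)M.$$
A *vector field* on $L$ means a possibly infinite combination of the $\partial/\partial y$ and the partial derivatives in the potentials. Vector fields are closed under commutators.

Let $\Theta$ be the free $L[\partial]$-module on symbols $\theta^a_{ij}=\theta^a_{ji}$, where $i\ne j$ and $0\le a\le m$. The $D_l$ act on $\Theta$ by the rule that $\sum\epsilon_a\theta^a$ solves the linearization of (1) at $\boldsymbol\beta$. Let $\Theta'$ be the submodule generated by the $\theta^a_{ij}$ with $a<m$. Let $I$ be the kernel of $\theta^a_{ij}\mapsto dB^a_{ij}$. Our assumptions say that
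$$I\ne0,\qquad I\cap\Theta'=0.$$
For $f\in L_0$ we regard $df$ as an element of $\Theta/I$.

### 5.2. Modes

Fix $i\ne j$ and put $\alpha_l=\delta_{li}-\delta_{lj}$. A *mode of type $ij$* is a symmetric matrix $\mathbf u=\sum\epsilon_au^a$ with zero diagonal, where the $u^a$ have entries in $L((z^{-1}))$, such that
$$(D_l+z\alpha_l)\mathbf u_{bc}=\boldsymbol\beta_{bl}\mathbf u_{lc}+\mathbf u_{bl}\boldsymbol\beta_{lc}\quad(b,c,l\text{ distinct}),\qquad\sum_lD_l\mathbf u=0.\tag{11}$$
Equivalently, it is an $L$-linear map $\Theta\to L((z^{-1}))$ intertwining $D_l$ with $D_l+z\alpha_l$. A *scalar mode* is defined in the same way with $\beta$ in place of $\boldsymbol\beta$ and without the $\epsilon_a$. The substitution $z\to-z$ interchanges the types $ij$ and $ji$.

A scalar mode of degree at most $s$ has the form
$$u=\chi\,\Sigma_{ij}z^s+O(z^{s-1}),\qquad D_l\chi=0\ \ (l\ne i,j),\qquad(D_i+D_j)\chi=0.\tag{12}$$
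Indeed, for $\{b,c\}\ne\{i,j\}$ choose $l\in\{i,j\}\setminus\{b,c\}$. The coefficient of $z^{s+1}$ in (11) shows that $u_{bc}=O(z^{s-1})$. The coefficient of $z^s$ then gives the equations for $\chi$.

The basic modes are squared eigenfunctions. Put
$$Q=Q_{ij}=M(z)E_{ij}M(z)^{-1},\qquad\Phi_{ij}=\operatorname{sym}Q,\qquad G[Z]=\frac{Z}{\lambda-z}+\frac{Z^\top}{\lambda+z}.$$
Then $Q_{ij}(z)^\top=Q_{ji}(-z)$. From (5) we get
$$(D_l+z\alpha_l)Q=[A^l(z),Q],\qquad(D_l+z\alpha_l)G[Q]=[A^l(\lambda),G[Q]]+[\Phi_{ij},e_l].\tag{13}$$
By (3) and $\sum_lA^l=0$, the matrix $\Phi_{ij}=\Sigma_{ij}+O(z^{-1})$ is a scalar mode. Likewise $\boldsymbol\Phi_{ij}$ is a mode.

Call a mode *tangent* if it kills $I$. A tangent mode $\mathbf u$ defines a vector field $Y\colon L\to L((z^{-1}))$ with
$$Y\boldsymbol\beta=\mathbf u,\qquad YD_l=(D_l+z\alpha_l)Y.$$
On $L_0$ it is obtained by evaluating the mode on differentials. On the potentials we set $Y\mathbf t=(D_i+z)^{-1}Y\boldsymbol\rho_i$. The required identity for all $l$ follows from $D_l\boldsymbol\rho_i=D_i\boldsymbol\rho_l$. Since $D_i+z$ is invertible, $Y$ kills $\mathcal C$.

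Call the pair $\{i,j\}$ *free* if $\epsilon_m\Phi_{ij}$ is tangent.

**Proposition 3.** *For all $i\ne j$ and $0\le a<m$ there is a scalar mode $F^a_{ij}$ such that*
$$\mathbf u^a_{ij}=\epsilon_a\boldsymbol\Phi_{ij}+\epsilon_mF^a_{ij}$$
*is tangent. The rank of $I$ over $L[\partial]$ is the number of pairs that are not free.*

*Proof.* Let $\mathcal P=L((\partial^{-1}))$. For the type $ij$, identify $\sum g_rz^r$ with $\sum g_r(v_i-v_j)^{-r}\partial^r\in\mathcal P$. Then $D_l+z\alpha_l$ becomes
$$\mathcal D_lP=D_l(P)+c_l^{ij}P\partial,\qquad c_l^{ij}=\frac{\alpha_l}{v_i-v_j},$$
where $D_l(P)$ is computed coefficientwise. In particular, $\sum v_l\mathcal D_l$ is left multiplication by $\partial$.

The modes $\epsilon_a\boldsymbol\Phi_{ij}$, $0\le a\le m$, therefore define a $\mathcal P$-linear map
$$\sigma\colon\mathcal P\otimes_{L[\partial]}\Theta\to\bigoplus_{i<j}\mathcal P^{m+1}.$$
Its matrix is the identity plus $O(\partial^{-1})$, so it is invertible. The subspace $J=\sigma(\mathcal P\otimes I)$ is stable under $\mathcal D_l$, because $\mathcal D_l(Pu)=D_l(P)u+P\mathcal D_lu$.

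The space $J$ is spanned by its nonzero vectors of minimal support. Normalize such a vector $u$ to have an entry $1$ in the block $ij$. Then $\mathcal D_lu-c_l^{ij}\partial u\in J$ has smaller support, so it vanishes. Every entry $P$ of $u$ in a block $bc$ thus satisfies
$$D_l(P)+c_l^{bc}P\partial-c_l^{ij}\partial P=0\qquad\text{for all }l.\tag{14}$$
For $bc\ne ij$, the leading term forces $P=0$. Hence $J=\bigoplus J_{ij}$.

By flatness, $J$ meets $\sigma(\mathcal P\otimes\Theta')$ trivially. The latter space consists of the vectors whose last entry in every block is zero. So either $J_{ij}=0$, or $J_{ij}$ is spanned by one vector $(-P_0,\dots,-P_{m-1},1)$.

In the first case the pair is free, and we take $F^a_{ij}=0$. In the second case it is not free. By (14), right multiplication by $P_a$ commutes with $\mathcal D_l$, so $F^a_{ij}=\Phi_{ij}P_a$ is a scalar mode. The resulting mode $\mathbf u^a_{ij}$ kills $J_{ij}$, hence $I$. Finally, $\operatorname{rank}I=\dim J$. ∎

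Denote the vector field of $\mathbf u^a_{ij}$ by $Y^a_{ij}$.

### 5.3. Commutators

Let $i,j,k$ be distinct. Take modes $\mathbf u(z)$ and $\tilde{\mathbf u}(w)$ of types $ij$ and $jk$. Put $\zeta_i=z$, $\zeta_j=w-z$, $\zeta_k=-w$, and $\zeta_l=0$ otherwise. For each pair $\{b,c\}$ choose one index $l\in\{i,j,k\}\setminus\{b,c\}$. Consider the following equations for a symmetric matrix $U$ with zero diagonal:
$$(D_l+\zeta_l)U_{bc}=\boldsymbol\beta_{bl}U_{lc}+U_{bl}\boldsymbol\beta_{lc}+\mathbf u_{bl}\tilde{\mathbf u}_{lc}+\tilde{\mathbf u}_{bl}\mathbf u_{lc}.\tag{15}$$

They have a unique solution $U^{(1)}$ over $L((z^{-1}))((w^{-1}))$ and a unique solution $U^{(2)}$ over $L((w^{-1}))((z^{-1}))$. Uniqueness holds because multiplication by the chosen $\zeta_l$ raises the leading monomial, while the other operations on $U$ do not. Existence follows by dividing by $\zeta_l$ and iterating. Each step lowers the total degree in $z,w$, so both solutions have total degree bounded above. Set
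$$\langle\mathbf u,\tilde{\mathbf u}\rangle=U^{(1)}-U^{(2)},\qquad\Delta=\sum_{r\in\mathbb Z}z^rw^{-r-1}.$$
The series $\Delta$ is the difference of the two expansions of $1/(w-z)$. We use the same bracket for scalar modes.

By uniqueness, the bracket is biadditive and commutes with multiplication by the $\epsilon_a$. In its first argument it also commutes with multiplication by $\mathcal C((z^{-1}))$ and with
$$\Lambda_z=\partial_z+x_i-x_j,$$
since $\Lambda_z$ commutes with $D_l+z\alpha_l$. The analogous statements hold in the second argument.

**Proposition 4.** *The bracket has the following properties.*

1. *If $\mathbf u,\tilde{\mathbf u}$ are tangent, with vector fields $Y,\tilde Y$, then $[Y(z),\tilde Y(w)]\boldsymbol\beta=\langle\mathbf u,\tilde{\mathbf u}\rangle$.*
2. *$\langle\boldsymbol\Phi_{ij},\boldsymbol\Phi_{jk}\rangle=\Delta\,\boldsymbol\Phi_{ik}(w)$.*
3. *For scalar modes $u=\chi\Sigma_{ij}z^s+\cdots$ and $\tilde u=\tilde\chi\Sigma_{jk}w^{\tilde s}+\cdots$, the bracket is $\chi\tilde\chi\,w^{s+\tilde s}\Delta\,\Sigma_{ik}$ plus terms of lower total degree.*

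*Proof.* Applying $Y$ to the equations for $\tilde{\mathbf u}$ shows that $Y\tilde{\mathbf u}=U^{(1)}$. Similarly $\tilde Y\mathbf u=U^{(2)}$. This proves 1.

By (13) and (3), for the modes in 2 both solutions are expansions of
$$\operatorname{sym}\left(\frac{[\mathbf Q_{ij}(z),\mathbf Q_{jk}(w)]}{w-z}+\frac{[\mathbf Q_{ji}(-z),\mathbf Q_{jk}(w)]}{w+z}\right).$$
The first numerator equals $\mathbf Q_{ik}(w)$ at $z=w$. The second vanishes at $z=-w$. This proves 2.

In 3, the inhomogeneous term of (15) can reach total degree $s+\tilde s$ only for $\{b,c\}=\{i,k\}$ and $l=j$. So the top part of $U$ is $\chi\tilde\chi z^sw^{\tilde s}(w-z)^{-1}\Sigma_{ik}$. ∎

**Proposition 5.** *The space $\Theta/(\Theta'+I)$ is finite-dimensional over $L$.*

*Proof.* Suppose that $\{j,k\}$ is free, and let $i\ne j,k$. The commutator of $Y^0_{ij}(z)$ with the vector field of $\epsilon_m\Phi_{jk}(w)$ sends $\boldsymbol\beta$ to $\epsilon_m\Delta\Phi_{ik}(w)$. Being a vector field, it induces a linear map on $\Theta$ that kills $I$. This map intertwines $D_l$ with $D_l+\zeta_l$. Since $z\Delta=w\Delta$, it equals $\Delta$ times the mode $\epsilon_m\Phi_{ik}(w)$. Hence $\{i,k\}$ is free.

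So if one pair is free, all are, which contradicts $I\ne0$. Therefore $I$ has rank $n(n-1)/2$, the rank of $\Theta/\Theta'$. The quotient is a finitely generated torsion $L[\partial]$-module, hence finite-dimensional. ∎

We shall use the following consequence.

> (∗) Let $Z$ be an $L$-linear map from $\Theta/(\Theta'+I)$ to series in $z,w$ of total degree bounded above. If $ZD_i=(D_i+z)Z$, then $Z=0$.

Indeed, the degrees of the values have a maximum if $Z\neq0$, and $zZ\theta=ZD_i\theta-D_iZ\theta$ contradicts it.

In particular, a tangent mode of the form $\epsilon_mu$ is zero. So the $F^a_{ij}$ are unique, and $F^a_{ji}(z)=F^a_{ij}(-z)$.

**Proposition 6.** *There are unique even series $f_a$, an odd series $\nu$, and an odd traceless diagonal series $h=\operatorname{diag}(h_1,\dots,h_n)$, all with entries in $\mathcal C((z^{-1}))$, such that*
$$F^a_{ij}=f_a\Phi_{ij}\quad(0<a<m),\qquad F^0_{ij}=(h_i-h_j)\Phi_{ij}+\Lambda_z(\nu\Phi_{ij}).\tag{16}$$

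*Proof.* By Proposition 4, statement (∗) applies to
$$[Y^a_{ij}(z),Y^0_{jk}(w)]-\Delta Y^a_{ik}(w)\quad\text{and}\quad[Y^0_{ij}(z),Y^a_{jk}(w)]-\Delta Y^a_{ik}(w).$$
It gives
$$\langle F^a_{ij},\Phi_{jk}\rangle=\langle\Phi_{ij},F^a_{jk}\rangle=\Delta F^a_{ik}(w)\qquad(a>0),\tag{17}$$
$$\langle F^0_{ij},\Phi_{jk}\rangle+\langle\Phi_{ij},F^0_{jk}\rangle=\Delta F^0_{ik}(w).\tag{18}$$

Fix $a$ such that the $F^a_{ij}$ are not all zero. Let $s$ be their largest degree, and let $\chi_{ij}$ be their coefficients in (12). Then $\chi_{ji}=(-1)^s\chi_{ij}$.

Let $a>0$. By (17) and Proposition 4, $\chi_{ij}=\chi_{jk}=\chi_{ik}$. So all $\chi_{ij}$ equal one function $\chi$, and $s$ is even. Every index $l$ lies outside some pair, so (12) gives $\chi\in\mathcal C$. Subtracting $\chi z^s\Phi_{ij}$ preserves (17) and the symmetry under $z\to-z$, and it lowers the degree. Iteration gives $f_a$.

Let $a=0$. Then (18) gives $\chi_{ij}+\chi_{jk}=\chi_{ik}$. Hence $\chi_{ji}=-\chi_{ij}$ and $s$ is odd. Applying $D_i$ and $D_j$, we find
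$$D_i\chi_{ij}=D_i\chi_{ik}=D_j\chi_{jk}.$$
As before, these functions all equal one $\kappa\in\mathcal C$. Thus $\chi_{ij}=\gamma_i-\gamma_j+\kappa(x_i-x_j)$, with $\gamma_i\in\mathcal C$ and $\sum\gamma_i=0$. The modes
$$(\gamma_i-\gamma_j)z^s\Phi_{ij}+\Lambda_z(\kappa z^s\Phi_{ij})$$
have these leading coefficients and the required symmetry. They satisfy (18), by Proposition 4 and the identities $z\Delta=w\Delta$ and $(\partial_z+\partial_w)\Delta=0$. Subtract them and iterate.

Uniqueness follows from the form of the leading coefficients. ∎

### 5.4. Rationality

From now on, sums over $a$ run over $0<a<m$. Evaluate the series of Proposition 6 at $\lambda$ and define
$$V=W^m-\sum f_aW^a+MhM^{-1}+\nu N.$$
This series is twisted, and
$$\nabla_kV=\Big[B^m-\sum f_aB^a,\,e_k\Big]+\nu e_k.\tag{19}$$
It remains to show that $V,f_a,\nu$ are rational over $L_0$, with a denominator killed by the $D_k$.

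*Step 1: the potentials cancel.* Let $g$ be the automorphism of $L$ over $L_0$ that shifts $\mathbf t$ by $\tau^0+\sum\epsilon_a\tau^a+\epsilon_m\tau^m$. Here the $\tau$'s are twisted diagonal series of order $O(\lambda^{-1})$ with complex coefficients. The map $g$ commutes with the $D_l$ and preserves tangency. Write $\tau_{ij}=\tau_i(z)-\tau_j(z)$. Then
$$g\boldsymbol\Phi_{ij}=\exp(\tau^0_{ij})\Big(1+\sum\epsilon_a\tau^a_{ij}+\epsilon_m\tau^m_{ij}\Big)\boldsymbol\Phi_{ij}.$$
By (∗),
$$g\mathbf u^a_{ij}=\exp(\tau^0_{ij})\,\mathbf u^a_{ij}\quad(a>0),\qquad g\mathbf u^0_{ij}=\exp(\tau^0_{ij})\Big(\mathbf u^0_{ij}+\sum\tau^a_{ij}\mathbf u^a_{ij}\Big).$$
Comparing the $\epsilon_m$-components by means of (16), we obtain
$$gf_a=f_a,\qquad g\nu=\nu,\qquad gh=h+\sum f_a\tau^a-\tau^m-\nu(\tau^0)'.$$
Also $gW^b=W^b+M\tau^bM^{-1}$ for $1\le b\le m$, and $gN=N+M(\tau^0)'M^{-1}$. Hence $gV=V$. The functions fixed by all such $g$ form $L_0$, so $V,f_a,\nu$ have coefficients in $L_0$.

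*Step 2: the action of the vector fields on $V$.* For a tangent mode $\mathbf u$, the series $\boldsymbol\Gamma=(Y\mathbf M)\mathbf M^{-1}=O(\lambda^{-1})$ satisfies
$$(D_l+z\alpha_l)\boldsymbol\Gamma=[\mathbf A^l,\boldsymbol\Gamma]+[\mathbf u,e_l].$$
This determines $\boldsymbol\Gamma$. Indeed, conjugation by $\mathbf M$ turns the homogeneous equation into $(D_l+z\alpha_l)Z=\lambda[e_l,Z]$. The leading coefficient in $\lambda$ shows that $\operatorname{nd}Z=0$, and invertibility of $D_i+z$ gives $Z=0$.

Writing $\boldsymbol\Gamma=\sum_{b=0}^m\epsilon_b\Gamma^b$, we have
$$YW^b=\Gamma^b+[\Gamma^0,W^b],\qquad YN=\partial_\lambda\Gamma^0+[\Gamma^0,N].$$
Therefore
$$YV=[\Gamma^0,V]+\Gamma^m-\sum f_a(\lambda)\Gamma^a+\nu(\lambda)\partial_\lambda\Gamma^0.$$

For $Y=Y^a_{ij}$ with $a>0$, equations (13) and (16) give $YV=(f_a(z)-f_a(\lambda))G[Q]$.

For $Y=Y^0_{ij}$, put $Q^b=[W^b(z),Q]$. The same equations give
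$$\Gamma^0=G[Q],\qquad\Gamma^a=G[Q^a],\qquad\Gamma^m=G[Q^m]+(h_i-h_j)(z)\,G[Q]+\Lambda_z\big(\nu(z)G[Q]\big).$$
Use $\Lambda_zQ=[N(z),Q]$ and $(h_i-h_j)Q=[MhM^{-1},Q]$. We get $Y^0_{ij}V=\Xi(\lambda)-\Xi(-\lambda)^\top$, where
$$\Xi=\Big[Q,\frac{V(\lambda)-V(z)}{\lambda-z}\Big]-\sum\frac{f_a(\lambda)-f_a(z)}{\lambda-z}\,Q^a-\partial_z\Big(\frac{\nu(\lambda)-\nu(z)}{\lambda-z}\Big)Q.$$

For any polynomial $p$ and series $\phi$,
$$\operatorname{res}_\lambda\ p(\lambda)\frac{\phi(\lambda)-\phi(z)}{\lambda-z}=-(p\phi)_-(z).$$
So for every even $p\in L[\lambda]$,
$$\operatorname{res}\,(p\,Y^a_{ij}V)=(pf_a)_-(z)\,(Q+Q^\top)\quad(a>0),\qquad\operatorname{res}\,(p\,Y^0_{ij}V)=H+H^\top,\tag{20}$$
where
$$H=[(pV)_-(z),Q]+\sum(pf_a)_-(z)\,Q^a+\big((p\nu)_-\big)'(z)\,Q.$$
All these expressions are $O(z^{-1})$, whatever the degree of $p$.

*Step 3: a common denominator.* Consider the $L$-subspace of $\Theta/I$ on which all the modes $\mathbf u^b_{ij}$, $0\le b<m$, take values $O(z^{-1})$. It meets $\Theta'$ trivially. Indeed, if an element of $\Theta'$ has order $r$ and contains $\partial^r\theta^b_{ij}$, its value under $\mathbf u^b_{ij}$ has degree exactly $r$. By Proposition 5, this subspace is finite-dimensional.

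By Step 1 and (20), it contains all entries of $d\operatorname{res}\lambda^{2s}V$ for all $s\ge0$. These matrices of forms are therefore linearly dependent over $L$. That is, $\operatorname{res}(p\,dV)=0$ for some nonzero even $p\in L[\lambda]$. For this $p$, all expressions (20) vanish. In particular, $(pf_a)_-=0$.

Suppose that $(pV)_-$ and $(p\nu)_-$ are not both zero. Write
$$(pV)_-=Uz^{-s}+\cdots,\qquad((p\nu)_-)'=\kappa z^{-s}+\cdots,\qquad(U,\kappa)\ne0,$$
and take the leading coefficient of $H+H^\top=0$.

- If $s$ is odd, then $U$ is symmetric and $\kappa=0$. We get $[U,E_{ij}-E_{ji}]=0$ for all $i\ne j$. Since $U$ is traceless, $U=0$.
- If $s$ is even, then $U$ is skew-symmetric and $[U,\Sigma_{ij}]+\kappa\Sigma_{ij}=0$. The entries $(i,j)$ and $(i,i)$ give $\kappa=0$ and $U_{ij}=0$.

Both cases are contradictory. So $pV$, $pf_a$, $p\nu$ are polynomials.

The polynomials $p$ with this property form a nonzero ideal of $L[\lambda^2]$. By (19), the ideal is stable under the $D_k$, so its monic generator has coefficients in $\mathcal C$. By Step 1 it is stable under every $g$, so these coefficients lie in $L_0$. Multiplying (19) by the generator gives (9) over $L_0\subset\mathcal K$. This completes the proof of Theorem 1. ∎

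## 6. The classification of recursion operators

The *tangent covering* is obtained by adjoining the jets $\partial^rB_{ij}$ of an unknown solution of (2) as new coordinates.

Following [7, 13], a *recursion operator* consists of finitely many pseudopotentials $\omega$ over the tangent covering, together with a shadow $\tilde B$. Both $D_k\omega$ and $\tilde B$ are required to be linear in $\omega$ and the jets of $B$, with local analytic coefficients. Sums and compositions are formed by adjoining the pseudopotentials of both operators.

We call the operator *degenerate* if the single shadow $\tilde B$ is dependent. Its output for a generic input $B$ is then one of the shadows of Proposition 2.

**Theorem 2.** *Every recursion operator has a unique symbol $f\in\mathbb C(\lambda^2)$ such that*
$$\nabla_kV=[\tilde B-fB,e_k]+\nu e_k\tag{21}$$
*for some twisted rational $V$ and odd rational $\nu$ with $D_k\nu=0$. The symbol is additive and multiplicative, and it vanishes exactly for degenerate operators. The symbol of $\hat{\mathfrak R}$ is $\lambda^2$, and every element of $\mathbb C(\lambda^2)$ occurs.*

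*Thus recursion operators modulo degenerate ones form the field $\mathbb C(\hat{\mathfrak R})$.*

*Proof.* Let $y$ denote the coordinates $\omega,\partial^rB_{ij}$. We work with germs at $y=0$. The shadow $B$ is independent. The pair $B,\tilde B$ is dependent, since there are finitely many $\omega$. Theorem 1 gives (21), where the coefficients of $f$ are first integrals. Two different choices of $f$ would make $B$ dependent, so $f$ is unique. By Theorem 1 again, $f=0$ exactly when $\tilde B$ is dependent.

Take two copies $y_1,y_2$ of the coordinates $y$. Subtract (21) at $y_1$ and at $y_2$ from (21) at $y_1+y_2$. The terms with $\tilde B$ cancel. The two copies of $B$ are independent, so Theorem 1 forces
$$f(y_1)=f(y_1+y_2)=f(y_2).$$
Hence $f$ is a rational function whose coefficients are local first integrals. These are complex constants, because $\partial$ raises the jet order of every function that depends on the jets of $\beta$.

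Additivity is clear. Consider a composition of operators with symbols $f_1$, applied first, and $f_2$. If $f_1\ne0$, the first output is independent, so it can be substituted into the second relation (21). Adding $f_2$ times the first relation gives the symbol $f_1f_2$. If $f_1=0$, then by Proposition 5 the differentials of the jets of the first output span a finite-dimensional space modulo the $d\partial^r\beta_{ij}$. The same then holds for the second output, so the composition is degenerate.

For $\hat{\mathfrak R}$, take $V=-(\lambda^2W)_+$. By (7), the symbol is $\lambda^2$.

For $c\in\mathbb C$, introduce a twisted pseudopotential $U=U_0+\lambda U_1$ by the compatible system $\nabla_kU\equiv[B,e_k]\pmod{\lambda^2-c}$. Explicitly,
$$\nabla_kU=[B+(\lambda^2-c)U_1,e_k].$$
Then $\tilde B=-\operatorname{nd}U_1$ is a shadow. Taking $V=-U/(\lambda^2-c)$ shows that this operator has symbol $(\lambda^2-c)^{-1}$. These symbols and $\lambda^2$ generate $\mathbb C(\lambda^2)$ as an algebra. ∎

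**Remark 3.** The inverse operator $\mathfrak R$ of [9], at the parameter value $\mu\ne0$, is $-2\mu$ times the last operator with $c=\mu^2$. Its symbol is $2\mu/(\mu^2-\lambda^2)$.

Linearity was not needed to obtain (21). That relation holds for every shadow in every finite-dimensional covering of the tangent covering, with first integrals as the coefficients of $f$. So nonlinear Bäcklund autotransformations of (2) are governed by $\hat{\mathfrak R}$ as well.

## 7. The full Lie algebra of nonlocal symmetries

The *wave function covering* is defined by
$$D_k\Psi=A^k\Psi,\qquad\Psi=\sum_{r\ge0}\Psi_r\lambda^r,\qquad\Psi(\lambda)\Psi(-\lambda)^\top=E,\qquad\det\Psi=1.$$
This is the covering of [9, Section 6] with a scalar factor removed. Without this normalization, the determinant only contributes first integrals. A similar covering for the KdV equation was studied in [8]. A *nonlocal symmetry* is a vector field on the covering that kills the $x_k$ and commutes with the $D_k$.

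Consider triples $(h,\eta,\nu)$ with complex coefficients, where:

- $h$ is a twisted diagonal polynomial;
- $\eta$ is a twisted formal Laurent series at $\lambda=0$;
- $\nu\in\lambda\,\mathbb C[\lambda^{-2}]$.

Put
$$V=(MhM^{-1}+\nu N)_++(\Psi\eta\Psi^{-1}+\nu\Psi'\Psi^{-1})_-.\tag{22}$$
This Laurent polynomial does not involve the potentials. Set
$$W=V-MhM^{-1}-\nu N,\qquad\tilde W=V-\Psi\eta\Psi^{-1}-\nu\Psi'\Psi^{-1}.$$
Then $W=O(\lambda^{-1})$, while $\tilde W$ is a power series in $\lambda$. So
$$\nabla_kW=\nabla_kV-\nu e_k=\nabla_k\tilde W$$
is polynomial. By (7), it equals $[B,e_k]$ with $B=\operatorname{nd}\operatorname{res}W$. Hence the formulas
$$X\beta=B,\qquad X\Psi=\tilde W\Psi$$
define a nonlocal symmetry $X(h,\eta,\nu)$.

The symmetry $S_{\mathbf r}$ of [9], for traceless symmetric $\mathbf r$, is $X(0,\lambda^{-1}\mathbf r,0)$. The symmetry $X(0,0,\lambda^{-1})$ has shadow $\operatorname{nd}(\Psi_1\Psi_0^\top)$.

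**Theorem 3.** *Every nonlocal symmetry in the wave function covering equals $X(h,\eta,\nu)$ for a unique triple. Every shadow in this covering comes from such a symmetry. The commutator of two symmetries corresponds to the triple*
$$\big((\nu_1h_2'-\nu_2h_1')_+,\ \ \nu_1\eta_2'-\nu_2\eta_1'-[\eta_1,\eta_2],\ \ \nu_1\nu_2'-\nu_2\nu_1'\big).\tag{23}$$
*The local symmetries of (1) have a basis consisting of $B^*$ and the commuting symmetries $K_{l,s}$, where $1\le l<n$ and $s\ge0$.*

We first establish three facts about this covering.

**Proposition 7.** *In the wave function covering the following statements hold.*

1. *All first integrals are constants.*
2. *There is no matrix $u$ with $D_ku=\operatorname{res}\rho_k$ for all $k$.*
3. *Let $\mu,\kappa\in\mathbb C$, and let a traceless matrix $U$ satisfy $D_kU=[A^k(\mu),U]+\kappa e_k$. If $\mu\ne0$, or if $U$ is local, then $U=0$ and $\kappa=0$.*

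*Proof.* Since $\partial$ raises the jet order, the unknown function in each statement depends only on $x$ and $\Psi$. On such functions,
$$D_k=\partial_{x_k}+T_{\lambda e_k}+T_{[\beta,e_k]},$$
where $T_\xi$ is the vector field with $T_\xi\Psi=\xi\Psi$. This expression is affine in $\beta$, whereas $\operatorname{res}\rho_k$ is a nonzero quadratic form. This proves 2.

For 3, split the equation with respect to $\beta$ and take commutators. We obtain
$$T_\xi U=[\xi(\mu),U]+\kappa\xi'(\mu)$$
for all $\xi$ in the Lie algebra generated by $\mathfrak{so}_n$ and the spaces $[\mathfrak{so}_n,\lambda e_k]$. This algebra consists of all twisted polynomials.

The left side vanishes when $\xi$ is divisible by a high power of $\lambda$. For $\mu\ne0$, such $\xi$ give arbitrary pairs $\xi(\mu),\xi'(\mu)\in\mathfrak{sl}_n$, so $U=0$ and $\kappa=0$. If $U$ is local, the left side always vanishes. Then $U$ commutes with $\mathfrak{so}_n$, and the same conclusion follows because $n\ge3$.

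The same splitting shows that a first integral is killed by all $T_\xi$, and hence by all $\partial_{x_k}$. This proves 1. ∎

*Proof of Theorem 3.* A shadow $B$ depends on finitely many $\Psi_r$, so it lives in a finite-dimensional covering. Theorem 1 gives rational $V,\nu$ satisfying (10). By Proposition 7, their poles and the coefficients of $\nu$ are complex numbers.

At a pole $\mu$ of the pair $(V,\nu)$, its leading coefficient $(U,\kappa)$ satisfies the equation in Proposition 7(3). Thus $V$ and $\nu$ are Laurent polynomials. If $B$ is local, Theorem 1 provides a local $V$, and they are polynomials.

At infinity, write $V=W+MhM^{-1}+\nu N$ as before. Conjugating and taking diagonal parts gives
$$\operatorname{dg}\big((M^\circ)^{-1}VM^\circ-\nu(M^\circ)^{-1}(M^\circ)'\big)-\nu\mathbf x=h+\nu t'+O(\lambda^{-1}).$$
So $(h+\nu t')_+$ has coefficients in $\mathcal K$. If $s=\deg\nu\ge3$, the coefficient of $\lambda^{s-2}$ is a nonzero multiple of $\operatorname{res}t$ plus a first integral. This contradicts Proposition 7(2). Hence $\deg\nu\le1$, and $h_+$ has complex coefficients.

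At zero, the proof of Proposition 2 shows that $V_-$ has the form in (22), with a constant twisted principal part $\eta$. Therefore $B$ is the shadow of $X(h_+,\eta,\nu)$.

If a nonlocal symmetry $X$ has zero shadow, then $\Psi^{-1}X\Psi$ is killed by all $D_k$. So $X=X(0,\eta,0)$ for a power series $\eta$. This proves completeness.

Suppose that $X(h,\eta,\nu)$ has zero shadow. Then $\nabla_kV=\nu e_k$. Proposition 7(3), applied at every $\mu\ne0$, gives $V=0$ and $\nu=0$. Hence $h=0$ and $X\Psi=-\Psi\eta$. This proves uniqueness of the triple.

For a local shadow we have $\eta_-=0$ and $\nu\in\mathbb C\lambda$. Together with (8) and the preceding paragraph, this gives the stated basis of local symmetries.

It remains to compute commutators. Since $W$ is a series of $B$, the field $X$ extends to the potentials by $XM=WM$. The operator $\hat X=X+\nu\partial_\lambda$ then satisfies
$$\hat X\Psi=V\Psi-\Psi\eta,\qquad\hat XM=VM-M(h+\nu\mathbf x).$$
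The commutator $[\hat X_1,\hat X_2]$ satisfies the same two equations, with the Laurent polynomial
$$V=\hat X_1V_2-\hat X_2V_1+[V_2,V_1]$$
and with the triple (23) before truncation of its first component. Now $([X_1,X_2]M)M^{-1}=O(\lambda^{-1})$, and $([X_1,X_2]\Psi)\Psi^{-1}$ is a power series. So this $V$ is given by (22). Only the polynomial part of $h$ contributes to (22) and to the shadow. This proves (23), and in particular that the $K_{l,s}$ commute. ∎
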